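\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\begin{document}

\begin{center}
{\bf\large A SHORT PROOF OF NON-UNIQUENESS IN RECOVERING STURM--LIOUVILLE-TYPE OPERATORS WITH SMALL DELAY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Djuri\'c and Buterin showed that, for a delay $a<2\pi/5,$ the potential in the expression
$-y''(x)+q(x)y(x-a)$ cannot be recovered from two spectra sharing a Dirichlet or a Neumann condition at zero.
Their proof rests on explicit representations of the characteristic functions and, in the Neumann case, on a
special integral operator found by a numerical search. We give a short proof that needs neither. The two
spectra are encoded in a single integral, whose invariance follows from one change of the order of
integration. The required operator is obtained by choosing its eigenfunction first and solving a linear
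Volterra equation for the kernel. One argument covers both boundary conditions and all $a\in(0,2\pi/5),$
including the small delays $a\in(0,\pi/3).$

{\it Key words:} Sturm--Liouville operator with delay, inverse spectral problem, iso-bispectral potentials,
Volterra equation

{\it 2010 Mathematics Subject Classification:} 34A55 34K29
\\

{\large\bf 1. Introduction}
\\

By Borg's theorem \cite{B}, the potential of a classical Sturm--Liouville operator is determined by two
spectra that correspond to the same boundary condition at one endpoint and to different ones at the other. We
are concerned with the failure of this theorem in the presence of a delay.

Let $a\in(0,\pi),$ and let $q\in L_2(0,\pi)$ be a complex-valued function vanishing on $(0,a).$ For
$\nu,j\in\{0,1\},$ we write ${\cal L}_{\nu,j}(a,q)$ for the boundary value problem
\begin{equation}\label{eq}
-y''(x)+q(x)y(x-a)=\lambda y(x),\quad 0<x<\pi,
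\end{equation}
$$
y^{(\nu)}(0)=y^{(j)}(\pi)=0.
$$

{\bf Inverse Problem 1.} With $a$ and $\nu$ fixed, recover $q$ from the spectra of ${\cal L}_{\nu,0}(a,q)$
and ${\cal L}_{\nu,1}(a,q).$

\medskip
Potentials having the same pair of spectra are called {\it iso-bispectral}. The solution of Inverse Problem~1
is unique for $a\ge\pi/2$ (see, e.g., \cite{BuY}) and also for $a\in[2\pi/5,\pi/2)$ \cite{BoY,PVV}. For all
smaller delays, Djuri\'c and Buterin constructed infinite iso-bispectral families. They treated
$a\in[\pi/3,2\pi/5)$ in \cite{DB1} for $\nu=0$ and in \cite{DB2} for $\nu=1,$ and then $a\in(0,\pi/3)$ in
\cite{DB3} for both values of $\nu.$ Their scheme was later carried over to Dirac systems with small delay
\cite{DV}.

The proof in \cite{DB3} has two parts. In the first, two terms of the successive approximation series and
their derivatives are computed for the sine- and cosine-type solutions, and representations of four
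characteristic functions are derived. Into these one substitutes a family of potentials built from an
eigenfunction $f$ of an integral operator $M_h,$ where $h$ is a piece of the potential. For $\nu=1,$ a further
calculation shows that this family is iso-bispectral when $f$ has mean value zero. The second part produces
$h$ and $f.$ For $\nu=0,$ they come from the spectral theorem, which gives no control of the mean value. For
$\nu=1,$ a particular trigonometric pair, discovered in \cite{DB2} through numerical experiments, is verified
by integration.

In the present paper, we simplify both parts. For the first, we integrate equation (\ref{eq}) against
$e^{i\rho x},$ where $\rho^2=\lambda.$ The resulting integral carries both spectra and involves the solution
only on $[0,2a],$ where it is known at once. For the second, we observe that the relation $M_hf=\pm f$ is
{\it linear in $h.$} Once $f$ is chosen, it is a Volterra equation for $h.$ So one can prescribe $f,$ and the
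condition on its mean value is no longer an obstacle.

The form of the potentials, the operator $M_h$ and the zero mean condition are due to Djuri\'c and Buterin
\cite{DB1,DB2,DB3}. Merging two characteristic functions into one, that of a Regge-type problem, is a known
device for equations with delay \cite{FY,BMS}. Our contribution is the direct verification in Lemma~2 and the
reversal of the roles of $h$ and $f$ in Proposition~1. No result of the cited papers is used in the proofs.

Section~2 reduces iso-bispectrality to the invariance of one integral. Section~3 contains the construction and
the main results.
\\

{\large\bf 2. The characteristic functions}
\\

Fix $\nu\in\{0,1\}$ and put $\sigma:=(-1)^\nu.$ Let $Y(x,\lambda)$ solve (\ref{eq}) with
$Y^{(\nu)}(0,\lambda)=0$ and $Y^{(1-\nu)}(0,\lambda)=1.$ The spectrum of ${\cal L}_{\nu,j}(a,q)$ consists of
the zeros of the entire {\it characteristic function} $\Delta_j(\lambda):=Y^{(j)}(\pi,\lambda),$ counted with
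their multiplicities.

For $\lambda=\rho^2\ne0,$ we rescale this solution by putting $y(x):=c\,Y(x,\lambda),$ where $c=2i\rho$ if
$\nu=0,$ and $c=2$ if $\nu=1.$ Variation of parameters gives
\begin{equation}\label{vp}
y(x)=\varphi(x)+\int_a^x\frac{\sin\rho(x-t)}\rho\,q(t)y(t-a)\,dt,\qquad
\varphi(x):=e^{i\rho x}-\sigma e^{-i\rho x},
\end{equation}
with the integral absent for $x\le a.$ Denote
\begin{equation}\label{J}
J(\rho):=\int_a^\pi q(x)y(x-a)e^{i\rho x}\,dx.
\end{equation}

{\bf Lemma 1. }{\it If two potentials have the same $J(\rho)$ for all $\rho\ne0,$ then they are
iso-bispectral.}

\medskip
{\it Proof.} By (\ref{eq}), the integrand in (\ref{J}) is the derivative of $(y'(x)-i\rho y(x))e^{i\rho x}.$
Integrating over $(0,\pi),$ we get
$$
J(\rho)=c\,e^{i\rho\pi}\Big(\Delta_1(\rho^2)-i\rho\Delta_0(\rho^2)\Big)-2i\sigma\rho.
$$
Thus, $J$ determines the function in the large parentheses. Its even and odd parts in $\rho$ give $\Delta_1$
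and $\Delta_0.$ $\hfill\Box$
\\

{\large\bf 3. The main results}
\\

Let $a\in(0,2\pi/5)$ and fix $\ell$ with $0<\ell\le\min\{a/2,\,\pi-5a/2\}.$ Given $f,h\in L_2(0,\ell),$ put
\begin{equation}\label{M}
F(s):=\int_0^s f(t)\,dt,\qquad g(s):=F(s)\int_s^\ell h(x)\,dx,\qquad M_hf(s):=\int_s^\ell F(x-s)h(x)\,dx.
\end{equation}
For $\alpha\in{\mathbb C},$ define a potential $q_\alpha$ by
\begin{equation}\label{q}
q_\alpha\Big(\frac{3a}2+s\Big)=\alpha f(s),\qquad q_\alpha(2a+s)=-\alpha g(s),\qquad
q_\alpha\Big(\frac{5a}2+s\Big)=h(s),\qquad 0<s<\ell,
\end{equation}
and $q_\alpha=0$ outside these three intervals. We will require the relation
\begin{equation}\label{eig}
M_hf=\sigma f.
\end{equation}

{\bf Lemma 2. }{\it Let (\ref{eig}) hold and $q=q_\alpha.$ Then
\begin{equation}\label{key}
J(\rho)=J_0(\rho)+\alpha(1-\sigma)e^{i\rho a}\int_0^\ell f(s)\,ds,
\end{equation}
where $J_0(\rho)$ is independent of $\alpha.$}

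\medskip
{\it Proof.} By (\ref{vp}), we have $y=\varphi$ on $[0,3a/2],$ and
$$
y\Big(\frac{3a}2+x\Big)=\varphi\Big(\frac{3a}2+x\Big)
+\alpha\int_0^x\frac{\sin\rho(x-t)}\rho\,f(t)\varphi\Big(\frac a2+t\Big)dt,\quad 0\le x\le\ell.
$$
No other values of $y$ enter (\ref{J}). Hence $J=J_0+\alpha(A+B),$ where
$J_0=\int_0^\ell h(x)\varphi(3a/2+x)e^{i\rho(5a/2+x)}\,dx.$ The term $A$ comes from the first two intervals in
(\ref{q}). Since $\varphi(x-a)e^{i\rho x}=e^{i\rho(2x-a)}-\sigma e^{i\rho a},$ it equals
\begin{equation}\label{A}
A=e^{2i\rho a}\int_0^\ell f(s)e^{2i\rho s}\,ds-e^{3i\rho a}\int_0^\ell g(s)e^{2i\rho s}\,ds
-\sigma e^{i\rho a}\int_0^\ell(f(s)-g(s))\,ds.
\end{equation}
The term $B$ comes from the third interval. It is the integral of $h(x)f(t)$ over the triangle
$T=\{0<t<x<\ell\}$ with the weight
\begin{align*}
\frac{\sin\rho(x-t)}\rho\,\varphi\Big(\frac a2+t\Big)e^{i\rho(5a/2+x)}
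&=\frac{\sin\rho(x-t)}\rho\Big(e^{i\rho(3a+x+t)}-\sigma e^{i\rho(2a+x-t)}\Big)\\
&=e^{3i\rho a}\int_t^x e^{2i\rho s}\,ds-\sigma e^{2i\rho a}\int_0^{x-t}e^{2i\rho s}\,ds.
\end{align*}
According to (\ref{M}), the integrals of $h(x)f(t)$ over the parts of $T$ where $t<s<x$ and where $s<x-t$ are
$g(s)$ and $M_hf(s),$ respectively. So Fubini's theorem gives
\begin{equation}\label{Bterm}
B=e^{3i\rho a}\int_0^\ell g(s)e^{2i\rho s}\,ds-\sigma e^{2i\rho a}\int_0^\ell M_hf(s)e^{2i\rho s}\,ds.
\end{equation}
By (\ref{eig}), this cancels the first two terms in (\ref{A}). Finally, the intervals $(t,x)$ and $(0,x-t)$
have the same length, whence
$$
\int_0^\ell g(s)\,ds=\iint_T(x-t)h(x)f(t)\,dt\,dx=\int_0^\ell M_hf(s)\,ds=\sigma\int_0^\ell f(s)\,ds.
$$
As $-\sigma(1-\sigma)=1-\sigma,$ the last term in (\ref{A}) is the coefficient of $\alpha$ in (\ref{key}).
$\hfill\Box$

\medskip
Since $1-\sigma=0$ for $\nu=0,$ Lemmas 1 and 2 immediately yield the following theorem.

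\medskip
{\bf Theorem 1. }{\it Let $f,h\in L_2(0,\ell)$ satisfy (\ref{eig}). If $\nu=1,$ suppose in addition that
\begin{equation}\label{mean}
\int_0^\ell f(s)\,ds=0.
\end{equation}
Then the problems ${\cal L}_{\nu,0}(a,q_\alpha)$ and ${\cal L}_{\nu,1}(a,q_\alpha)$ have the same pair of
spectra for all $\alpha\in{\mathbb C}.$}

\medskip
It remains to satisfy (\ref{eig}) and (\ref{mean}) with $f\ne0.$ For this, we treat $h$ as the unknown.

\medskip
{\bf Proposition 1. }{\it For every $f\in W_2^2[0,\ell]$ with $f(0)=1$ and $f(\ell)=f'(\ell)=0,$ there is a
unique $h\in L_2(0,\ell)$ for which (\ref{eig}) holds.}

\medskip
{\it Proof.} For any $h\in L_2(0,\ell),$ differentiation in (\ref{M}) gives
$$
(M_hf)'(s)=-\int_s^\ell f(x-s)h(x)\,dx,\qquad (M_hf)''=h+Vh,\qquad Vh(s):=\int_s^\ell f'(x-s)h(x)\,dx.
$$
Both sides of (\ref{eig}) vanish at $s=\ell$ together with their first derivatives. Therefore, (\ref{eig}) is
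equivalent to $h+Vh=\sigma f''.$ This is a Volterra equation of the second kind with a continuous kernel, so
it has exactly one solution in $L_2(0,\ell),$ namely $h=\sigma\sum_{n\ge0}(-V)^nf''$ (see, e.g.,
\cite[Chapter~1]{T}). $\hfill\Box$

\medskip
{\bf Theorem 2. }{\it For every $a\in(0,2\pi/5)$ and each $\nu\in\{0,1\},$ there is a family
$\{q_\alpha\}_{\alpha\in{\mathbb C}}$ of pairwise distinct iso-bispectral potentials. In particular, Inverse
Problem~1 is not uniquely solvable.}

\medskip
{\it Proof.} The polynomial $F(t)=t(1-t/\ell)^3$ has $F(0)=0,$ $F'(0)=1$ and a triple zero at $\ell.$ Hence
$f=F'$ satisfies both (\ref{mean}) and the hypotheses of Proposition~1. Take the corresponding $h$ and apply
Theorem~1. The potentials (\ref{q}) are distinct because $f\ne0.$ $\hfill\Box$

\medskip
The proof is now complete. The remarks below relate it to the earlier examples and give two by-products.

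\medskip
{\bf Remark 1.} For $a<\pi/3$ and $\ell=a/2,$ formula (\ref{q}) is the family of \cite{DB3} written in
shifted variables. Indeed, $M_hf(s)=\int_0^{\ell-s}f(t)\,dt\int_{s+t}^\ell h(x)\,dx$ is the operator used
there. Thus, Theorem~1 contains Theorems~1 and~2 of \cite{DB3} for all the pairs $h,f$ admitted in that paper.
The families of \cite{DB1,DB2} correspond to $\ell=\pi-5a/2.$ The special eigenfunction of \cite{DB2,DB3} is a
multiple of $\cos(\pi t/\ell)+\cos(2\pi t/\ell),$ which is one of the functions covered by Proposition~1.

\medskip
{\bf Remark 2.} The potentials can be given in closed form. If $f=1$ on $[0,\ell/2],$ then $Vh$ vanishes on
$(\ell/2,\ell)$ and depends only on the values of $h$ on that interval. Hence $V^2=0$ and
$h=\sigma(f''-Vf'').$ For example, continue $f$ to $[\ell/2,\ell]$ by
$$
f(t)=(1-u)^2(1+2u-45u^2),\qquad u=\frac{2t}\ell-1.
$$
Then (\ref{mean}) and the hypotheses of Proposition~1 hold, and all $q_\alpha$ are piecewise polynomial.

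\medskip
{\bf Remark 3.} In \cite{DB2}, it was asked how smooth iso-bispectral potentials can be, and a family in
$W_2^1[0,\pi]$ was constructed for $\nu=0$ and $a\in(\pi/3,2\pi/5).$ Prescribing $f$ gives a family in
$W_2^k[0,\pi]$ for any $k\in{\mathbb N},$ any $a\in(0,2\pi/5)$ and either $\nu.$

Take $\ell<a/2,$ $F(t)=t^{k+1}(\ell-t)^{2k+3}$ and $f=F'.$ Then (\ref{mean}) holds, and both sides of
(\ref{eig}) vanish at $\ell$ together with their derivatives up to order $k+1.$ Differentiating $k+2$ times,
we see that (\ref{eig}) is equivalent to the Volterra equation of the second kind
$$
F^{(k+1)}(0)h(s)+\int_s^\ell F^{(k+2)}(x-s)h(x)\,dx=(-1)^k\sigma F^{(k+3)}(s).
$$
Its kernel and right-hand side are polynomials, and the latter has a zero of order $k$ at $\ell.$ So
$h\in C^\infty[0,\ell]$ and $h(s)=O((\ell-s)^k).$ Both $f$ and $g$ have zeros of order at least $k$ at $0$ and
at $\ell.$ Consequently, $q_\alpha$ and its derivatives of order less than $k$ can jump only at $5a/2.$ These
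jumps are removed by redefining $q_\alpha$ on $(2a+\ell,5a/2)$ as a Hermite interpolation polynomial
independent of $\alpha.$ On that interval $y(x-a)=\varphi(x-a),$ and the values of $y$ on $[0,2a]$ are
unaffected. Hence only the term $J_0$ in (\ref{key}) changes, and the family remains iso-bispectral.

\begin{thebibliography}{99}

\bibitem{B} Borg G. {\it Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe}, Acta Math. 78 (1946)
1--96.

\bibitem{BuY} Buterin S.A., Yurko V.A. {\it An inverse spectral problem for Sturm--Liouville operators with a
large constant delay}, Anal. Math. Phys. 9 (2019) 17--27.

\bibitem{BoY} Bondarenko N., Yurko V. {\it An inverse problem for Sturm--Liouville differential operators with
deviating argument}, Appl. Math. Lett. 83 (2018) 140--144.

\bibitem{PVV} Pikula M., Vladi\v{c}i\'c V., Vojvodi\'c B. {\it Inverse spectral problems for Sturm--Liouville
operators with a constant delay less than half the length of the interval and Robin boundary conditions},
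Results Math. 74 (2019) 45.

\bibitem{DB1} Djuri\'c N., Buterin S. {\it On an open question in recovering Sturm--Liouville-type operators
with delay}, Appl. Math. Lett. 113 (2021) 106862.

\bibitem{DB2} Djuri\'c N., Buterin S. {\it On non-uniqueness of recovering Sturm--Liouville operators with
delay}, Commun. Nonlinear Sci. Numer. Simul. 102 (2021) 105900; arXiv:2101.08557.

\bibitem{DB3} Djuri\'c N., Buterin S. {\it Iso-bispectral potentials for Sturm--Liouville-type operators with
small delay}, Nonlinear Anal. Real World Appl. 63 (2022) 103390; arXiv:2102.08149. Theorem numbers refer to
the arXiv version.

\bibitem{DV} Djuri\'c N., Vojvodi\'c B. {\it Inverse problem for Dirac operators with a small delay},
arXiv:2408.01229.

\bibitem{FY} Freiling G., Yurko V.A. {\it Inverse problems for Sturm--Liouville differential operators with a
constant delay}, Appl. Math. Lett. 25 (2012) 1999--2004.

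\bibitem{BMS} Buterin S.A., Malyugina M.A., Shieh C.-T. {\it An inverse spectral problem for second-order
functional-differential pencils with two delays}, Appl. Math. Comput. 411 (2021) 126475.

\bibitem{T} Tricomi F.G. {\it Integral Equations}, Interscience, New York, 1957.

\end{thebibliography}

\end{document}
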